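# WHEN IS THE ENTROPY OF THE GENERALIZED PHASE SPACE CONSERVED?

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Taylor flow on the generalized phase space $(\vec r,\vec v,\dot{\vec v},\dots)$ formally has unit Jacobian. It has been concluded from this that the entropy is constant there and that dissipative systems become conservative. We give sharp conditions for conservation and find the laws that hold when they fail.

Let $\sigma_k$ be the spread of the $k$-th kinematic value, $w_k=\sigma_k/\sigma_{k-1}$, and let $d$ be the dimension of coordinate space. The countably additive phase volume with edges $\sigma_k$ is invariant if and only if $\sum w_k<\infty$. For every ensemble of finite relative entropy with respect to a regular product distribution, the entropy increment of the first $n$ kinematic values tends to zero if and only if $w_n\to0$. If $w_n\sim An^\beta$ with $0<\beta<1$, it diverges as $d\,w_n^2t^2/2$.

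For a dissipative system driven by a stationary analytic random force, the increment tends to the classical phase volume contraction.

## 1. Introduction

Liouville's theorem makes the Gibbs entropy of a Hamiltonian system constant. Friction destroys this property. Vlasov [1] proposed to treat the kinematic values of all orders as independent variables, and obtained a chain of equations for the distribution functions $f_n$ of the first $n$ of them. The corresponding entropies $H_n$ were studied in [2].

Perepelkin, Sadovnikov and Inozemtseva [3] observed that the evolution of all the kinematic values is given by an infinite triangular matrix with unit diagonal. They deduced that the phase volume and the entropy $H_\infty$ are conserved, and that a dissipative system is conservative in this space. The chain was developed further in [4, 5], where [5] keeps the unit determinant and the absence of sources at infinite order as its starting point. The same space is used for stochastic equations with smooth noise in [6].

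The argument of [3] is formal. It integrates over infinitely many variables without specifying a measure, and it assumes that a surface term vanishes. Analogues of Lebesgue measure in infinite dimensions are known [7], as are finitely additive invariant measures for some Hamiltonian flows [8]. We know of no earlier result that decides the question for the Taylor flow.

*The aim of this paper is to find necessary and sufficient conditions for conservation of the generalized phase volume and entropy, and to compute the change of entropy when it is not conserved.*

In §1 we prove two rigorous forms of the generalized Liouville theorem. The Gaussian ensemble is solved in §2. The main result, Theorem 4 in §3, is the conservation criterion for correlated non-Gaussian ensembles. Dissipative equations of motion are treated in §4. All proofs are collected in the Appendix.

## §1 Phase volume and conditional entropy

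***Definition 1.*** *Let $\Omega'$ be the space of sequences $\xi=(\xi_0,\xi_1,\dots)$, $\xi_k\in\mathbb R^d$, such that $\sum|\xi_k|R^k/k!<\infty$ for all $R$. The Taylor mapping is*

$$\xi_k(t)=(T_t\xi)_k=\sum_{j\ge0}\xi_{k+j}\frac{t^j}{j!}.\tag{1.1}$$

Thus $\xi_k(t)=\vec r^{\,(k)}(t)$ for an entire trajectory $\vec r(t)$, and the $T_t$ form a group of Borel bijections of $\Omega'$. An *ensemble* is a probability measure on $\Omega'$.

For a given $n$ we write $\xi^-=(\xi_0,\dots,\xi_{n-1})$ and $\xi^+=(\xi_n,\xi_{n+1},\dots)$. The density of $\xi^-(t)$ is the function $f_n$ of the Vlasov chain. The symbols $h$ and $I$ denote differential entropy and mutual information.

***Definition 2.*** *Put*

$$H_n(t)=h(\xi^-(t)),\qquad K_n(t)=h(\xi^-(t)\,|\,\xi^+(t)),\qquad I_n(t)=I(\xi^-(t);\xi^+(t)),$$

*and $\Delta H_n(t)=H_n(t)-H_n(0)$. The generalized entropy is said to be conserved if $\Delta H_n(t)\to0$ as $n\to\infty$.*

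The sequence $H_n(0)$ usually diverges, so we read the statement $H_\infty=\mathrm{const}$ of [3] as a statement about increments.

***Theorem 1.*** *The mapping $T_t$ takes each fibre $\{\xi^+=\mathrm{const}\}$ onto another such fibre and preserves Lebesgue measure on the fibres. If $H_n(0)$ and $I_n(0)$ are finite, then for all $t$*

$$K_n(t)=K_n(0),\qquad \Delta H_n(t)=I_n(t)-I_n(0).\tag{1.2}$$

*Both sides of the second equality may be $+\infty$.*

**Remark 1**

The unit diagonal thus gives an infinite family of exact conservation laws, but for the conditional entropies $K_n$. The entropy $H_n$ changes by the information shared between the low and high orders, and this change need not vanish as $n\to\infty$. A similar balance for a system coupled to a reservoir appears in [9].

From now on we fix *scales* $\sigma_k>0$ with $\sum\sigma_kR^k/k!<\infty$ for all $R$, and put

$$x_k=\xi_k/\sigma_k,\qquad w_k=\sigma_k/\sigma_{k-1}.$$

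The ratio $w_k$ is the characteristic frequency at order $k$.

***Definition 3.*** *Let $Q=[-\frac12,\frac12]^d$ and $C_n=\{x:\ x_k\in Q\text{ for all }k\ge n\}$. The phase volume $\Lambda$ is the measure concentrated on $\bigcup C_n\subset\Omega'$ whose restriction to $C_n$ is Lebesgue measure in $x^-$ times the uniform product distribution in $x^+$.*

This is the Moore–Yamasaki–Kharazishvili measure [7]. It is countably additive, $\sigma$-finite, and invariant under shifts of finitely many coordinates.

***Theorem 2*** *(Liouville's theorem). Let $t\ne0$. If $\sum w_k<\infty$, then $T_t$ preserves $\Lambda$. If $\sum w_k=\infty$, the image of $\Lambda$ under $T_t$ is singular with respect to $\Lambda$.*

***Corollary 1.*** *If $\sum w_k<\infty$, a density with respect to $\Lambda$ evolves as $f_\infty(\xi,t)=f_\infty(T_{-t}\xi,0)$, and $-\int f_\infty\ln f_\infty\,d\Lambda$ is constant whenever it is defined.*

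Corollary 1 is the entropy theorem of [3] in rigorous form. By Theorem 2, the condition on the scales cannot be weakened for this volume.

## §2 Gaussian ensemble

Let $U_t$ be the block of (1.1) that maps $\xi^-(0)$ to $\xi^-(t)$. Let $y$ be the vector $U_t^{-1}\xi^-(t)$ with its $k$-th entry divided by $\sigma_k$. For every ensemble with finite $H_n(0)$ and $H_n(t)$,

$$y=x^-+Bx^+,\qquad \Delta H_n(t)=h(y)-h(x^-).\tag{2.1}$$

The Hilbert–Schmidt matrix $B$ acts in the same way on the $d$ components. Its entry in the row of $x_{n-1-b}$ and the column of $x_{n+a}$ is (see Appendix)

$$B_{ba}=\frac{(-1)^b\,t^{a+b+1}}{(a+b+1)\,a!\,b!}\prod_{c=-b}^{a}w_{n+c},\qquad 0\le b<n,\quad a\ge0.\tag{2.2}$$

Suppose that all scalar components of $x$ are independent standard Gaussian variables. Then $\Delta H_n(t)$ equals

$$G_n(t)=\tfrac12\ln\det(I+BB^T).$$

For a Young diagram $\lambda$, let $|\lambda|$ be the number of cells and $P_\lambda$ the product of the hook lengths. The content of the cell $(i,j)$ is $c=j-i$.

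***Theorem 3.*** *We have $G_n=\frac d2\ln\tau_n$, where*

$$\tau_n=\sum_{\lambda\text{ with at most }n\text{ rows}}\frac{t^{2|\lambda|}}{P_\lambda^2}\prod_{\text{cells of }\lambda}w_{n+c}^2.\tag{2.3}$$

*Moreover,*

$$\frac d2\ln(1+t^2w_n^2)\le G_n(t)\le\frac d2\,t^2\sup_kw_k^2.\tag{2.4}$$

*If $w_k$ converges, or if $w_k\sim Ak^\beta$ with $A>0$ and $0<\beta<1$, then for $t\neq0$*

$$G_n(t)\sim\frac d2\,t^2w_n^2,\qquad n\to\infty.\tag{2.5}$$

**Remark 2**

The series (2.3) is a known object, the hypergeometric tau function of the Toda hierarchy [10]. For constant $w_k$ it is Gessel's Toeplitz determinant [11], and (2.5) is then an instance of the strong Szegő theorem. The link between that theorem and Gaussian mutual information is classical [12].

The choice $\sigma_k=1$ already contradicts unconditional conservation. The trajectory $\vec r(t)=\sum x_kt^k/k!$ is entire and every $f_n$ is a nondegenerate Gaussian density, yet $\Delta H_n(t)\to d\,t^2/2$.

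## §3 Criterion for entropy conservation

***Definition 4.*** *A reference ensemble $\mu$ is one in which the scalar components $x_{k,i}$ are independent, with mean $0$, variance $1$ and densities $e^{-V_{k,i}}$, where $V_{k,i}\in C^2(\mathbb R)$ and, for a common constant $\kappa\ge1$,*

$$V_{k,i}''\le\kappa,\qquad E_\mu e^{s\,x_{k,i}}\le e^{\kappa s^2/2}\quad(s\in\mathbb R).$$

*An ensemble $\nu=\varphi\mu$ is admissible if its relative entropy $D=\int\varphi\ln\varphi\,d\mu$ is finite.*

The Gaussian ensemble has $\kappa=1$. Another allowed distribution is the standardized sum of any bounded variable and an independent Gaussian one. In an admissible ensemble the kinematic values of all orders may be correlated, and $\varphi$ need not be smooth.

***Theorem 4.*** *Let $\nu$ be admissible and $t\ne0$.*

*(i) The generalized entropy is conserved, that is, $\Delta H_n(t)\to0$, if and only if $w_n\to0$.*

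*(ii) The sequence $\Delta H_n(t)$ is bounded if and only if $w_n$ is bounded. In that case its asymptotic behaviour does not depend on $\varphi$:*

$$\Delta H_n^{\nu}(t)-\Delta H_n^{\mu}(t)\to0,\qquad\text{and}\qquad \kappa^{-1}G_n(t)\le\Delta H_n^\mu(t)\le\kappa^2G_n(t).$$

*(iii) If $w_k\sim Ak^\beta$ with $A>0$ and $0<\beta<1$, then, whatever $\varphi$ and $V_{k,i}$ are,*

$$\Delta H_n(t)\sim\frac d2\,A^2t^2n^{2\beta}.$$

***Corollary 2.*** *If $w_k\to w<\infty$, all limit points of $\Delta H_n(t)$ lie between $d\,w^2t^2/(2\kappa)$ and $\kappa^2d\,w^2t^2/2$. If $\mu$ is Gaussian, then for every admissible ensemble*

$$\lim_{n\to\infty}\Delta H_n(t)=\frac d2\,w^2t^2.$$

**Remark 3**

Let $w_k\sim Ak^\beta$ with any $\beta<1$. By the Borel–Cantelli lemma, $|x_k|^{1/k}\to1$ almost surely. Hence the trajectories are entire functions of order $\rho=1/(1-\beta)$, and the results take the following form.

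| Order of the trajectories | Volume $\Lambda$ | $\Delta H_n(t)$ as $n\to\infty$ |
|---|---|---|
| $\rho<1/2$ | invariant | tends to $0$ |
| $1/2\le\rho<1$ | not invariant | tends to $0$ |
| $\rho=1$ | not invariant | stays between positive multiples of $t^2$ |
| $\rho>1$ | not invariant | diverges as $t^2n^{2-2/\rho}$ |

The formal Jacobian equals one in all four cases.

Some restriction on the ensemble is necessary for a criterion in terms of the scales. A stationary ensemble with finite $H_n$ has $\Delta H_n=0$ however fast its derivatives grow.

## §4 Dissipative systems

A deterministic equation of order $m$ confines the first $n>m$ kinematic values to a set of measure zero, so that $f_n$ does not exist. We therefore add a random force $\eta(t)$ with $C^\infty$ paths, which may be arbitrarily small:

$$\vec r^{\,(m)}=F(Y,t)+\eta(t),\qquad Y=(\vec r,\dots,\vec r^{\,(m-1)}),\qquad F\in C^\infty.\tag{4.1}$$

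Here $\operatorname{div}F$ denotes the divergence with respect to $\vec r^{\,(m-1)}$. The entropy of the first $n$ kinematic values of the solution is again $H_n$. The entropy of $(\eta,\dots,\eta^{(k-1)})$ is $H_k^\eta$.

***Theorem 5.*** *Fix $t>0$ and assume that*

- *almost every solution exists on $[0,t]$, and $E\int_0^t|\operatorname{div}F|\,ds<\infty$;*
- *$Y(0)$ and $Y(t)$ have finite second moments;*
- *$h(Y(0)\,|\,\eta)$ and all the entropies $H_k^\eta(0)$, $H_k^\eta(t)$ are finite.*

*Then*

$$\lim_{n\to\infty}\big[\Delta H_n(t)-\Delta H^\eta_{n-m}(t)\big]=\int_0^tE\operatorname{div}F\,ds+\Theta(t)-\Theta(0),\tag{4.2}$$

*where $\Theta(s)=I\big(Y(s);\eta\,\big|\,\eta(s),\dot\eta(s),\dots\big)$ is finite at $s=0,t$. If the paths of $\eta$ are real analytic, then $\Theta=0$.*

***Corollary 3.*** *Suppose in addition that $\eta$ is stationary with real analytic paths, or that it is an admissible ensemble with $w_k\to0$. Then*

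$$\lim_{n\to\infty}\Delta H_n(t)=\int_0^tE\operatorname{div}F\,ds.$$

The right side is the classical change of entropy due to phase volume contraction. For its use with random forcing, see Ruelle [13]. Under these forces the system is therefore conservative in the generalized phase space exactly when its mean classical contraction vanishes.

**Remark 4**

Consider $\ddot{\vec r}=-\gamma\dot{\vec r}-\omega^2\vec r+\varepsilon\eta$ with nondegenerate Gaussian initial data independent of $\eta$. Let the components of $\eta$ be independent centred stationary Gaussian processes with spectrum uniform on $[-1,1]$. The force and the solutions are entire, so this is an ensemble on $\Omega'$ moved by $T_t$. Nevertheless $\Delta H_n(t)\to-d\gamma t$ for every $\varepsilon>0$.

## Conclusions

The unit diagonal of the Taylor mapping implies conservation of the conditional entropies $K_n$. Conservation of the full volume and entropy depends on the scales of the high orders. The volume $\Lambda$ is invariant exactly when $\sum w_k<\infty$. The entropy of an admissible ensemble is conserved exactly when $w_k\to0$.

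Beyond this threshold the entropy grows quadratically in time. The coefficient is found exactly for power-law frequencies and, when $w_k\to w>0$, for a Gaussian reference ensemble. For other reference ensembles with $w_k\to w>0$ we have only two-sided bounds.

The entropy loss caused by friction survives the passage to infinitely many kinematic values unchanged.

## Appendix

We use standard properties of information [14]: the chain rule, data processing, lower semicontinuity of relative entropy, and its convergence along increasing $\sigma$-algebras.

*Proof of Theorem 1*

By (1.1),

$$\xi^+(t)=T_t\xi^+(0),\qquad \xi^-(t)=U_t\xi^-(0)+c_t(\xi^+(0))\tag{A.1}$$

for some linear map $c_t$. The first map is a bijection and $\det U_t=1$. This proves the statement about fibres.

Since $I_n(0)<\infty$, the vector $\xi^-(0)$ has a conditional density $g_0$ given $\xi^+(0)$. By (A.1), a conditional density $g_t$ exists for all $t$, and $g_t(\xi^-(t)|\xi^+(t))=g_0(\xi^-(0)|\xi^+(0))$ almost surely. Consider the identity

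$$-\ln f_n=-\ln g_t+\ln(g_t/f_n).$$

At $t=0$ it shows that $\ln g_0$ is integrable. Hence $K_n$ is finite and constant. Taking means at time $t$ gives $H_n(t)=K_n+I_n(t)$, which proves (1.2).

*Proof of Theorem 2*

In the scaled variables,

$$x_k(t)=x_k+z_k,\qquad z_k=\sum_{j\ge1}\frac{t^j}{j!}\,w_{k+1}\cdots w_{k+j}\,x_{k+j}.$$

Let $\pi_n$ be the uniform distribution of $(x_k)_{k\ge n}$ on $Q^\infty$, and let $\pi_n'$ be the resulting distribution of $(x_k(t))_{k\ge n}$.

Suppose that $\sum w_k<\infty$, and put $W=\sup w_k$. Under $\pi_n$, each component of $z_k$ with $k\ge n$ is at most $\varepsilon_k=|t|w_{k+1}e^{|t|W}$ in modulus. For $n\le j\le N$ compare the vectors

$$(x_n,\dots,x_{j-1},x_j(t),\dots,x_N(t))\quad\text{and}\quad(x_n,\dots,x_j,x_{j+1}(t),\dots,x_N(t)).$$

Given $(x_k)_{k>j}$, their distributions differ only in the $j$-th entry, which is uniform on $Q+z_j$ in the first and on $Q$ in the second. Their total variation distance is thus at most $d\varepsilon_j$. Summing over $j$ and letting $N\to\infty$, we obtain

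$$\sup_A|\pi_n'(A)-\pi_n(A)|\le\delta_n=d\sum_{k\ge n}\varepsilon_k\to0.$$

In particular $\pi_m'(Q^\infty)\ge1-\delta_m$ for all $m$, so $T_tx\in\bigcup C_m$ for $\Lambda$-almost every $x$.

By Theorem 1, the image of $\Lambda|_{C_n}$ is Lebesgue measure in $x^-$ times $\pi'_n$. Let $A\subset C_m$ be a Borel set whose first $m$ entries lie in a set of finite volume $v$. For $n\ge m$ all fibres of $A$ have volume at most $v$. Hence

$$|\Lambda(C_n\cap T_t^{-1}A)-\Lambda(A)|\le v\delta_n.$$

Letting $n\to\infty$ gives $\Lambda(T_t^{-1}A)=\Lambda(A)$. Countably many such sets exhaust $\bigcup C_m$, so $\Lambda$ is invariant.

Now suppose that $\sum w_k=\infty$, and work under $\pi_n$ with $k\ge n$. Given $(x_l)_{l\ge k+2}$, the first component of $z_k$ is $tw_{k+1}x_{k+1,1}$ plus a constant. Its modulus is at least $|t|w_{k+1}/4$ with probability at least $1/2$. Therefore

$$\pi_n\big(x_k(t)\notin Q\,\big|\,(x_l)_{l\ge k+2}\big)\ge p_k=\tfrac12\min(1,|t|w_{k+1}/4).$$

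The series $\sum p_k$ diverges over the even or over the odd indices. Condition successively along that class, beginning with the lowest index. For any $m\ge n$, the probability that $x_k(t)\in Q$ for all $k\ge m$ in the class is at most $\prod(1-p_k)=0$. Thus $T_tx\notin\bigcup C_m$ for $\Lambda$-almost every $x$. Theorem 2 is proved.

*Proof of (2.1), (2.2) and Theorem 3*

We have $U_t^{-1}=U_{-t}$. For $k=n-1-b$ and $l=n+a$, the coefficient of $\xi_l$ in the $k$-th entry of $U_{-t}\xi^-(t)$ is

$$\frac{t^{l-k}}{(l-k)!}\sum_{j=0}^b(-1)^j\binom{l-k}{j}=\frac{(-1)^bt^{a+b+1}}{(a+b+1)!}\binom{a+b}{b}.$$

Multiplying by $\sigma_l/\sigma_k$ gives (2.2). Since $\det U_t=1$ and the scale factors cancel in the difference of entropies, (2.1) follows.

It suffices to take $d=1$. By the Cauchy–Binet formula, $\det(I+BB^T)$ is the sum of the squares of all minors of $B$, including the empty one. The minor with columns $a_1>\dots>a_p$ and rows $b_1>\dots>b_p$ corresponds to the diagram $\lambda$ with Frobenius coordinates $(a|b)$. The condition $b_1<n$ says that $\lambda$ has at most $n$ rows.

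Giambelli's formula [15, Ch. I, §3] in the exponential specialization reads

$$\det\Big[\frac1{(a_i+b_j+1)\,a_i!\,b_j!}\Big]=\frac1{P_\lambda}.$$

The $i$-th diagonal hook of $\lambda$ has contents $-b_i,\dots,a_i$. This proves (2.3).

We also need the following identities, in which the sums run over all diagrams. They are the Cauchy identities combined with the hook-content formula [15, Ch. I, §§3, 4]. For a positive integer $N$,

$$\sum_\lambda\frac{s^{|\lambda|}}{P_\lambda^2}=e^s,\qquad \sum_\lambda\frac{s^{|\lambda|}}{P_\lambda^2}\prod(N^2-c^2)=(1+s)^{N^2},$$

$$\sum_\lambda\frac{s^{|\lambda|}}{P_\lambda^2}\prod(N+c)^2=(1-s)^{-N^2}\quad(0\le s<1).$$

The first identity gives the upper bound in (2.4). In the second, only diagrams inside the $N\times N$ square contribute. Comparing term by term, for $N\le n$ we obtain

$$\tau_n\ge(1+t^2\underline w^2/N^2)^{N^2},\qquad \underline w=\min_{|c|<N}w_{n+c}.\tag{A.2}$$

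The case $N=1$ is the lower bound in (2.4). The third identity shows that if $N\ge n$, $|t|\theta<1$, and $w_{n+c}\le\theta(N+c)$ for all $c>-n$, then

$$\tau_n\le(1-t^2\theta^2)^{-N^2}.\tag{A.3}$$

Let $w_k\to w$. Every nonempty diagram has a corner cell of content $0$. Dominated convergence therefore gives

$$\frac{\tau_n-1}{t^2w_n^2}\to\frac{e^{t^2w^2}-1}{t^2w^2},$$

where the right side is read as $1$ for $w=0$. This proves (2.5) in the convergent case.

Let $w_k\sim Ak^\beta$ and $0<\varepsilon<1$. Inequality (A.2) with $N=\lfloor\varepsilon n\rfloor$ gives

$$\liminf\frac{\ln\tau_n}{t^2w_n^2}\ge(1-\varepsilon)^{2\beta}.$$

For the upper bound take $N=\lceil n/\beta\rceil$. There is a constant $C_\varepsilon$ with $w_k\le(1+\varepsilon)Ak^\beta+C_\varepsilon$ for all $k$. By concavity,

$$(n+c)^\beta\le\beta n^{\beta-1}(N+c),$$

and the right side is at least $(1-\beta)n^\beta$ for $c>-n$. Hence, for large $n$, (A.3) applies with $\theta=(1+2\varepsilon)A\beta n^{\beta-1}$. Since $\theta\to0$ and $\theta N\sim(1+2\varepsilon)w_n$, the upper limit of the same ratio is at most $(1+2\varepsilon)^2$. Letting $\varepsilon\to0$ proves Theorem 3.

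*Proof of Theorem 4*

Let $p=e^{-V}$ be the density of $x^-$ under $\mu$, and put

$$g=\nabla V(x^-),\qquad z=Bx^+,\qquad \Gamma=BB^T.$$

Let $s_1\ge s_2\ge\dots$ be the eigenvalues of $\Gamma$, and put $R_n=\sum_j\min(1,s_j)$. Then $G_n=\frac12\sum\ln(1+s_j)$, and $s_1\ge B_{00}^2=t^2w_n^2$. Constants $C$ depend only on $\kappa$.

**Step 1. Preliminary estimates.** The bound on $V''$ gives

$$V(x+u)\le V(x)+\nabla V(x)\cdot u+\kappa|u|^2/2.\tag{A.4}$$

Exponentiating and integrating over $x$, we find

$$E_\mu e^{g\cdot u}\le e^{\kappa|u|^2/2}\quad\text{for all }u.\tag{A.5}$$

Thus $E_\mu g=0$, and each component has Fisher information $J\le\kappa$. The Cramér–Rao inequality gives $J\ge1$. Integrating over $u$ instead shows that any density on $\mathbb R^m$ satisfying (A.4) is bounded by $(\kappa/2\pi)^{m/2}$.

Let $L$ be a Hilbert–Schmidt operator of finite rank and let $\zeta$ be a standard Gaussian vector. For $\alpha>0$ we have $e^{\alpha|Lx|^2}=E_\zeta e^{\sqrt{2\alpha}\,\zeta\cdot Lx}$. Definition 4 then gives, when $4\alpha\kappa\|L\|^2\le1$,

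$$E_\mu e^{\alpha|Lx|^2}\le\det(I-2\alpha\kappa LL^T)^{-1/2}\le e^{2\alpha\kappa\|L\|_{HS}^2}.\tag{A.6}$$

We combine this with the entropy inequality $E_\nu\Phi\le D+\ln E_\mu e^\Phi$. For $\|L\|\le1$ it yields

$$E_\nu|Lx|^2\le C(D+\|L\|_{HS}^2),\qquad E_\nu[g\cdot Lx^+]\le C(D+\|L\|_{HS}^2).\tag{A.7}$$

For the second bound, first apply (A.5) conditionally on $x^+$.

The function $V$ is bounded below and grows at most quadratically, so $E_\nu V$ is finite. Therefore

$$h_\nu(x^-)=E_\nu V-D(\nu^-\|\mu^-)$$

is finite, where the last term is the relative entropy of the marginals and is at most $D$. Also $I_n(0)\le D$, because $\mu$ is a product measure. Thus Theorem 1 applies. Finally $h_\nu(y)<\infty$, since $y$ has a finite second moment.

**Step 2. Upper bounds.** Let $q$ be the convolution of $p$ with the centred Gaussian law of covariance $\kappa\Gamma$. (Bounding information by a smoothed comparison density is an idea used in [16].) Put $M=(I+\kappa^2\Gamma)^{-1}$. Inserting (A.4) into the convolution and evaluating the Gaussian integral, we obtain

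$$-\ln q(y)-V(x^-)\le\tfrac12\ln\det(I+\kappa^2\Gamma)+\tfrac\kappa2\,z\cdot Mz+g\cdot Mz-\tfrac1{2\kappa}\,g\cdot(I-M)g.\tag{A.8}$$

Under either ensemble, $h(y)\le-E\ln q(y)$.

Under $\mu$, the vectors $g$ and $z$ are independent and centred, with $E\,zz^T=\Gamma$ and $E\,gg^T\ge I$. Since $I-M=\kappa^2M\Gamma$, the sum of the last three terms of (A.8) has nonpositive mean. Hence

$$\Delta H_n^\mu\le\tfrac12\ln\det(I+\kappa^2\Gamma)\le\kappa^2G_n.\tag{A.9}$$

Under $\nu$, drop the last term of (A.8). The operators $M^{1/2}B$ and $MB$ have norm at most $1$ and squared Hilbert–Schmidt norm at most $R_n$. Also $\ln\frac{1+\kappa^2s}{1+s}\le C\min(1,s)$. By (A.7),

$$\Delta H_n^\nu\le G_n+C(R_n+D).\tag{A.10}$$

**Step 3. Lower bound under $\mu$.** We use the inequality of Zamir and Feder [17]. It states that if $X$ has independent components of finite entropy and $\mathsf A$ is a matrix of full row rank, then $h(\mathsf AX)\ge h(\mathsf A\tilde X)$. Here $\tilde X$ has independent Gaussian components with the same entropies as those of $X$.

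In our case the variances of these Gaussian components are at most $1$. They are at least $1/J\ge1/\kappa$ by Stam's inequality [18].

Discarding all but finitely many columns of $B$ does not increase $h(y)$, since the discarded terms are independent of the others. Apply the inequality to the truncated matrix and pass to the limit. With $\mathsf N\le I$ the diagonal matrix of Gaussian variances corresponding to $x^-$, we get

$$\Delta H_n^\mu\ge\frac12\ln\frac{\det(\mathsf N+\Gamma/\kappa)}{\det\mathsf N}\ge\frac12\ln\det(I+\Gamma/\kappa)\ge\frac{G_n}\kappa.\tag{A.11}$$

**Step 4. Lower bound under $\nu$.** Take $m$ with $s_m>0$ and orthonormal singular vectors with $B^Tu_j=\sqrt{s_j}\,v_j$, $j\le m$. Put

$$X=(v_j\cdot x^+)_{j\le m},\qquad X'=(u_j\cdot x^-)_{j\le m},\qquad S=\operatorname{diag}(s_1,\dots,s_m).$$

Then $(u_j\cdot y)_{j\le m}=X'+S^{1/2}X$. By (A.1) and data processing,

$$I_n(t)=I(y;x^+)\ge h(X)-h(X\,|\,X'+S^{1/2}X)\ge h(X)-h(X')+\tfrac12\sum_{j\le m}\ln s_j.$$

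By (A.7), $h_\nu(X')\le\frac m2\ln2\pi+\frac12E_\nu|X'|^2\le C(m+D)$.

We claim that the density of $X$ under $\mu$ is at most $(\kappa/2\pi)^{m/2}$. Suppose first that the $v_j$ have finite support. The conditional density of $X$ given the orthogonal coordinates then satisfies (A.4), and Step 1 applies. In general, truncate the $v_j$. Their Gram matrix tends to $I$, and the independent remainder cannot increase the supremum of the density. This proves the claim.

By the claim and data processing, $h_\nu(X)\ge-D-\frac m2\ln(\kappa/2\pi)$. With (1.2) and $I_n(0)\le D$, we obtain

$$\Delta H_n^\nu\ge\tfrac12\sum_{j\le m}\ln s_j-C(m+D).\tag{A.12}$$

This is also true for $m=0$. Choose $m$ to be the number of eigenvalues $s_j>1$, so that $m\le R_n$. Since $\ln(1+s)-\max(0,\ln s)\le\min(1,s)$, inequalities (A.10) and (A.12) give

$$|\Delta H_n^\nu-G_n|\le C(R_n+D).\tag{A.13}$$

**Step 5. Independence of $\varphi$ for bounded frequencies.** Suppose that $W=\sup w_k<\infty$. Then $|B_{ba}|\le(|t|W)^{a+b+1}/(a!\,b!)$. Hence $\|B\|_{HS}$ is bounded in $n$, and the row belonging to any fixed $x_k$ tends to zero in $\ell^2$.

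Let $q_n$ be the density of $y$ under $\mu$, and put $i_n=\ln p(x^-)-\ln q_n(y)$. Integrating first over $x^-$ gives $E_\mu e^{-i_n}=1$. Since $q_n(y)$ is the average of $p(y-\tilde z)$ over an independent copy $\tilde z$ of $z$, Jensen's inequality and (A.4) give

$$i_n\le g\cdot z+\tfrac\kappa2\big(|z|^2+\operatorname{tr}\Gamma\big).$$

Put $\psi_n=i_n-E_\mu i_n$. By (A.5), (A.6) and the Cauchy–Schwarz inequality, there is $\alpha>0$ with

$$\sup_nE_\mu e^{2\alpha|\psi_n|}<\infty.\tag{A.14}$$

Let $\nu_t$ and $\mu_t$ be the ensembles at time $t$. Then

$$\Delta H_n^\nu=E_\nu i_n+D(\nu^-\|\mu^-)-D(\nu_t^-\|\mu_t^-).$$

Both relative entropies increase to $D$ as $n\to\infty$, because $T_t$ is a Borel bijection. Therefore

$$\Delta H_n^\nu-\Delta H_n^\mu=E_\mu[\varphi\psi_n]+o(1).\tag{A.15}$$

Suppose first that $\varphi$ is bounded and depends only on $x'=(x_0,\dots,x_{m-1})$. For $n>m$ split $x^-=(x',x'')$, and split $y$ and $z$ in the same way. Then

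$$\Delta H_n^\nu=[h(y'')-h(x'')]+[h(y'|y'')-h(x')].$$

The first bracket does not depend on $\varphi$. Since $x'$ is independent of $(x'',x^+)$, the second lies between $0$ and $h(x'+z')-h(x')$.

Now $z'\to0$ in $L^2$. Entropy is upper semicontinuous under $L^2$ convergence, because relative entropy with respect to a Gaussian law is lower semicontinuous. So the second bracket tends to zero, both for $\nu$ and for $\mu$. By (A.15), $E_\mu[\varphi\psi_n]\to0$ for these $\varphi$.

Such densities span a dense subspace of $L^2(\mu)$, and $\psi_n$ is bounded in $L^2(\mu)$. Hence $\psi_n\to0$ weakly.

For a general admissible $\varphi$ it follows that $E_\mu[\varphi 1_{\varphi\le R}\,\psi_n]\to0$ for each $R$. Young's inequality gives $\alpha\varphi|\psi_n|\le\varphi\ln\varphi+e^{\alpha|\psi_n|}$. By (A.14), the contribution of $\{\varphi>R\}$ therefore tends to zero as $R\to\infty$, uniformly in $n$. We conclude that $\Delta H_n^\nu-\Delta H_n^\mu\to0$.

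**Step 6. Parts (i) and (ii).** If $w_n$ is unbounded, then (A.12) with $m=1$ gives

$$\Delta H_n^\nu\ge\ln(|t|w_n)-C(1+D),$$

so $\Delta H_n^\nu$ is unbounded.

If $w_n$ is bounded, then Step 5, (A.9), (A.11) and (2.4) give the remaining statements of (ii). They also show that $\Delta H_n^\nu\to0$ if and only if $G_n\to0$. By (2.4) and (2.5), this happens exactly when $w_n\to0$.

**Step 7. Part (iii).** By (A.13) and (2.5), it suffices to show that $R_n=O(n^\beta)$. Choose $A'$ with $w_k\le A'k^\beta$ for all $k$, and put $u=|t|A'(2n)^\beta$. By (2.2),

$$|B_{ba}|\le\frac{u^{b+1}}{b!}\prod_{c=1}^a\frac{|t|w_{n+c}}{c}.$$

The factors with $c\le n$ are at most $u/c$. For large $n$, those with $c>n$ are at most $1/2$. The sum of the products over $a$ is thus at most $2e^u$.

Since $\sum_{b\ge r}u^b/b!\le e^{eu-r}$, for $r=\lceil5u\rceil$ we obtain

$$\sum_{b\ge r}\sum_a|B_{ba}|\le2u\,e^{(1+e)u-r}\le2.$$

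So $B$ is the sum of an operator of rank at most $rd$ and an operator of squared Hilbert–Schmidt norm at most $4d$. Consequently $\sum_{j>rd}s_j\le4d$, and $R_n\le d(r+4)=O(n^\beta)$. Theorem 4 is proved.

Corollary 2 follows from part (ii) and (2.5).

*Proof of Theorem 5*

Differentiating (4.1) $j$ times gives

$$\eta^{(j)}=\vec r^{\,(m+j)}-F_j(\vec r,\dots,\vec r^{\,(m+j-1)},s)$$

with smooth functions $F_j$. At a fixed time $s$, the change of variables

$$(\vec r,\dots,\vec r^{\,(n-1)})\mapsto(Y,\eta,\dots,\eta^{(n-m-1)})$$

is therefore a triangular diffeomorphism of $\mathbb R^{nd}$ with unit Jacobian. By the chain rule,

$$H_n(s)=H^\eta_{n-m}(s)+h\big(Y(s)\,\big|\,\eta(s),\dots,\eta^{(n-m-1)}(s)\big).\tag{A.16}$$

For a fixed path $\eta$, the map $Y(0)\mapsto Y(t)$ is a diffeomorphism of an open set onto its image. By Liouville's formula its Jacobian is $\exp\int_0^t\operatorname{div}F\,ds$. Hence

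$$h(Y(t)\,|\,\eta)=h(Y(0)\,|\,\eta)+\int_0^tE\operatorname{div}F\,ds.\tag{A.17}$$

For $s=0,t$ the entropy $h(Y(s))$ is finite. Indeed, it is bounded below by $h(Y(s)|\eta)$ and above in terms of the second moment. Thus $I(Y(s);\eta)<\infty$.

The information between $Y(s)$ and the first $n-m$ derivatives of $\eta$ at $s$ increases to the information between $Y(s)$ and all of them. By the chain rule, this limit is $I(Y(s);\eta)-\Theta(s)$. So the last term of (A.16) is finite and tends to $h(Y(s)|\eta)+\Theta(s)$. Subtracting the limits at $s=t$ and $s=0$ and using (A.17), we obtain (4.2).

A real analytic path is determined by its derivatives at one point, so in that case $\Theta=0$. Theorem 5 is proved.

Corollary 3 follows, since $\Delta H_k^\eta=0$ for a stationary force, and $\Delta H_k^\eta\to0$ in the other case by Theorem 4(i).
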